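\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mn}{\mathbb{M}_n}
\newcommand{\fA}{\mathfrak A}
\newcommand{\id}{\mathrm{id}}

\title[Selflessness of free unitary quantum groups]
{An elementary proof of selflessness for free unitary quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Hayes, Kunnawalkam Elayavalli,
Patchell, and Robert that the reduced free unitary compact quantum groups are
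selfless. The free elements in the ultrapower are obtained by conjugating with
high powers of the fundamental matrix, and an average over the gauge action
shows that they generate a reduced free product. No rapid decay,
Toeplitz--Pimsner algebras, or fusion rules are needed.
\end{abstract}

\maketitle

\section{Introduction}

A C*-probability space $A$ is \emph{selfless}, in the sense of Robert
\cite{Rob25}, if its diagonal embedding in an ultrapower $A^\omega$ extends to a
reduced free product $A*C$ with $C\neq\C$. Amrutam, Gao, Kunnawalkam Elayavalli,
and Patchell used this property to establish strict comparison for
$C_r^*(\F_2)$ \cite{AGKEP25}, and it has been studied intensively ever since;
see \cite{KE26} for an account. The purpose of this note is to give a simpler
proof of the following theorem of Hayes, Kunnawalkam Elayavalli, Patchell, and
Robert \cite[Theorem~1.1]{HKEPR25}.

\begin{theorem}[Theorem \ref{thm:Au}]\label{thm:main}
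For every $n\geq2$, the reduced C*-algebra $A_u(n)$ of the free unitary quantum
group, with its Haar trace, is selfless.
\end{theorem}

As in \cite{HKEPR25}, one then obtains from \cite[Theorem~3.1]{Rob25}:

\begin{corollary}
If $n\geq 2$, then $A_u(n)$ is simple and monotracial, and has strict comparison
and stable rank one.
\end{corollary}

The difficulty in such results is that the limit trace on $A^\omega$ is not
faithful, so free subalgebras need not generate their reduced free product. In
\cite{AGKEP25} this is overcome by rapid decay. Ozawa \cite{Oza25} instead uses
his PHP property to build an isometry, and then invokes the universal property
of a Toeplitz--Pimsner algebra. The proof of Theorem~\ref{thm:main} in
\cite{HKEPR25} takes this route. It verifies the PHP property by an analysis of
reduced words, following \cite{FKOCP25}, and it draws on Banica's
representation theory \cite{Ban97} for a free product model and for Haar
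unitaries, with a separate argument for $n=2$. More recently, Klisse and
Pagliero \cite{KP26} found a criterion that asks only for a projection
satisfying certain compression relations. Their criterion rests on the
universal property of Hasegawa's Bass--Serre algebra \cite{Has19}.

We use none of these tools, and prove directly that the trace is faithful. Let
$u\in\Mn(A_u(n))$ be the fundamental matrix. The gauge-invariant part of
$\Mn(A_u(n))$ is an inductive limit of subalgebras, each of which is
\emph{exactly} free from its conjugate by $u^k$ once $k$ is large. On this part
there is thus nothing to estimate. Averaging over the gauge action lets us
adjoin $u$ without losing faithfulness (Theorem~\ref{thm:shift}), and cutting by
a matrix unit brings us back to $A_u(n)$ (Lemma~\ref{lem:corner}). The only
results we quote are the basic properties of reduced free products and the
existence and traciality of the Haar state. The argument treats all $n\geq2$ at
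once, and applies equally to the half-liberated quantum groups $A_u^*(n)$.

The individual ingredients are not new. Conjugation by high powers goes back to
Baumslag \cite{Bau62}; compare \cite{AGKEP25} and \cite[Corollary~E]{KP26}.
Exact freeness at each finite stage is the mechanism used for infinite free
products in \cite{DR98,Rob25}, and gauge averaging is familiar from
\cite{Cun77}. Kunnawalkam Elayavalli recounts in \cite{KE26} an inconclusive
attempt to reach strict comparison through the decomposition
$\F_2=\F_\infty\rtimes\Z$; Theorem~\ref{thm:shift} can be seen as carrying out
that idea (Example~\ref{ex:F2}). Finally, the strategy of proving selflessness
for the inclusion given by Banica's free complexification \cite{Ban08} is taken
from \cite{HKEPR25}.

\section{Selfless inclusions and corners}

All C*-algebras and subalgebras are unital, traces are tracial states, and free
products are reduced. We fix a free ultrafilter $\omega$ on $\N$. If $\tau$ is a
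trace on $M$, the same letter denotes the normalized trace on $\Mn(M)$ and the
limit trace on the norm ultrapower $M^\omega\supset M$. An element is
\emph{centered} if its trace is zero.

Subalgebras $P$ and $Q$ are free if and only if
\begin{equation}\label{eq:free}
\tau(x_0y_1x_1\cdots y_sx_s)=0
\end{equation}
whenever $s\geq1$, $x_i\in P$, $y_i\in Q$, and all the letters except possibly
$x_0$ and $x_s$ are centered. We use the following standard facts \cite{VDN92}.
Freeness is associative and determines mixed moments. A free product of faithful
traces is a faithful trace. If $P$ and $Q$ are free and $\tau$ is faithful on
$C^*(P,Q)$, then $C^*(P,Q)$ is canonically isomorphic to $P*Q$. In this last
situation we say that $P$ and $Q$ are \emph{strongly free}.

\begin{definition}[\cite{Rob25,HKEPR25}]
Let $\tau$ be a faithful trace on $M$. An inclusion $D\subset(M,\tau)$ is
selfless if, for some C*-probability space $C\neq\C$, there is a
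state-preserving embedding of $M*C$ in an ultrapower of $M$ that fixes $M$ and
maps $C$ into the ultrapower of $D$. We call $M$ selfless if $M\subset M$ is.
\end{definition}

Strong freeness passes to subalgebras. Hence, if some subalgebra $C\neq\C$ of
$D^\omega$ is strongly free from $M$, then both $D\subset M$ and $D$ are
selfless. It is enough to find such a subalgebra after passing to matrices. This
comes from the known behavior of freeness under compression \cite{NS96}, whose
proof we include.

\begin{lemma}\label{lem:corner}
Let $D\subset(M,\tau)$, with $\tau$ a faithful trace. Suppose that a subalgebra
$C\neq\C$ of $\Mn(D)^\omega$ is strongly free from $\Mn(M)$. Then $D\subset M$
and $D$ are selfless.
\end{lemma}

\begin{proof}
Let $p=e_{11}$ and $q=p-\frac1n$. Identify $M^\omega$ with the corner
$p\Mn(M)^\omega p$, and set $C'=pC^*(p,C)p\subset D^\omega$. The trace is
faithful on $C^*(M,C')$, which lies in a corner of $C^*(\Mn(M),C)$.

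Since $pq=qp\in\C p$, the algebra $C'$ is the closed span of $p$ and the
elements $pyp$, where $y=c_1qc_2\cdots qc_r$ with $r\geq1$ and $c_i\in C$
centered. Let $y_1,\dots,y_s$ be words of this form, and let
$x_0,\dots,x_s\in p\Mn(M)p$ with $x_1,\dots,x_{s-1}$ centered. As $\Mn(M)$ and
$C$ are free,
\[
\tau\big(x_0(py_1p)x_1\cdots(py_sp)x_s\big)=\tau(x_0y_1x_1\cdots y_sx_s)=0.
\]
The case $s=1$ shows that the elements $pyp$ are centered, so they densely span
the centered part of $C'$. The general case then shows that $C'$ is free from
$M$. Finally, $C'\neq\C p$: if $c\in C$ is centered and nonzero, then so is
$pcp$, because $\tau(pcpc^*)=\tau(cc^*)/n^2>0$.
\end{proof}

\section{Gauge actions and powers of a unitary}

The following criterion contains all the analysis that we need.

\begin{theorem}\label{thm:shift}
Let $N$ be a C*-algebra with a faithful trace $\tau$, generated by a subalgebra
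$E$ and a unitary $u$. Let $C\subset E$ be a subalgebra, and write
$E_j=u^jEu^{-j}$ and $C_j=u^jCu^{-j}$ for $j\in\Z$. Suppose that
\begin{enumerate}[(1)]
\item for each $t\in\T$ there is a trace-preserving automorphism $\gamma_t$ of
$N$ that fixes $E$ pointwise and sends $u$ to $tu$;
\item $C^*(E_j:j\leq-d)$ and $C^*(E_j:j\geq d)$ are free for some $d\in\N$;
\item the family $(C_j)_{j\in\Z}$ is free.
\end{enumerate}
Let $w=(u^k)_k\in N^\omega$. Then $wCw^*$ is strongly free from $N$.
\end{theorem}

\begin{proof}
Set $B=C^*(E_j:j\in\Z)$ and $G=C^*(B,wBw^*)\subset B^\omega$.

\emph{Step 1: $B$ and $wBw^*$ are strongly free.}
Let $B(l)=C^*(E_j:|j|\leq l)$. Conjugating (2) by $u^{l+d}$, we see that $B(l)$
and $u^kB(l)u^{-k}$ are free for $k\geq2(l+d)$. Since $\tau$ is faithful on $N$,
each such $k$ gives a trace-preserving embedding
\[
B(l)*B(l)\to N
\]
which is the inclusion on the first factor and conjugation by $u^k$ on the
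second. Together these define a trace-preserving embedding in $N^\omega$, so
$B(l)$ and $wB(l)w^*$ are strongly free. Letting $l\to\infty$, we get that $B$
and $wBw^*$ are free. Moreover, the quotient map of $G$ by the closed ideal
$\{x\in G:\tau(x^*x)=0\}$ is isometric on every $C^*(B(l),wB(l)w^*)$, and hence
on $G$. Thus $\tau$ is faithful on $G$.

\emph{Step 2: $\tau$ is faithful on $C^*(N,wCw^*)$.}
This algebra is contained in $H=C^*(G,u)$. The unitary $u$ normalizes $B$ and
commutes with $w$, so it normalizes $G$. Hence $H$ is the closed span of the
elements $gu^m$ with $g\in G$ and $m\in\Z$. Let $\gamma_t$ act on $N^\omega$
coordinatewise. It fixes $B^\omega$ pointwise, so $\gamma_t(gu^m)=t^mgu^m$.
Therefore $\gamma$ restricts to a point-norm continuous action of $\T$ on $H$,
and
\[
\Phi(x)=\int_\T\gamma_t(x)\,dt
\]
is a faithful trace-preserving conditional expectation of $H$ onto $G$. By
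Step~1, $\tau=\tau\circ\Phi$ is faithful on $H$. We also record that
\begin{equation}\label{eq:degree}
\tau(gu^m)=0\qquad\text{for all $g\in G$ and $m\neq0$.}
\end{equation}

\emph{Step 3: $N$ and $wCw^*$ are free.}
The algebras $C_j'=wC_jw^*=u^j(wCw^*)u^{-j}$ are free by (3), and they lie in
$wBw^*$. By Step~1, they form a free family together with $B$.

Consider a word $x_0y_1x_1\cdots y_sx_s$ as in \eqref{eq:free}, with $x_i\in N$
and $y_i\in wCw^*$. By linearity, continuity, and \eqref{eq:degree}, we may
assume that $x_i=b_iu^{m_i}$, where $b_i\in B$ is either centered or equal to
$1$, and where $m_i\neq0$ if $b_i=1$ and $0<i<s$. Put
$k_i=m_0+\dots+m_{i-1}$. The word equals $gu^{k_{s+1}}$, where
\[
g=b_0\prod_{i=1}^s(u^{k_i}y_iu^{-k_i})(u^{k_i}b_iu^{-k_i})\in G.
\]
The two factors in the $i$-th term belong to $C'_{k_i}$ and to $B$. If $b_i=1$
and $0<i<s$, then $k_i\neq k_{i+1}$. So, once the factors equal to $1$ are
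dropped, $g$ is an alternating centered word in our free family, and
$\tau(g)=0$. With \eqref{eq:degree}, this gives $\tau(gu^{k_{s+1}})=0$.
\end{proof}

\begin{example}\label{ex:F2}
Let $A\neq\C$ have a faithful trace. Give $C(\T)$ the Lebesgue trace, and let
$z$ be its standard generator. The rotations of $\T$ induce trace-preserving
automorphisms of $A*C(\T)$ that fix $A$ and send $z$ to $tz$. The algebras
$z^jAz^{-j}$ are free, since an alternating centered word in them has the form
$z^{j_1}a_1z^{j_2-j_1}a_2\cdots a_sz^{-j_s}$, to which \eqref{eq:free} applies.
Theorem~\ref{thm:shift}, with $E=C=A$ and $u=z$, shows that $A*C(\T)$ is
selfless. This is a special case of \cite[Corollary~E]{KP26}, and it includes
the selflessness of $C_r^*(\F_2)$ proved in \cite{AGKEP25}.
\end{example}

\section{Free complexifications and free unitary quantum groups}

Let $A$ have a faithful trace $\tau$, and let $v=(v_{ij})\in\Mn(A)$ be a
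unitary. The (reduced) \emph{free complexification} associated with $v$ is
\[
\widetilde A=C^*(v_{ij}z:1\leq i,j\leq n)\subset A*C(\T);
\]
see \cite{Ban08}. The unitary $z$ need not belong to $\widetilde A$, but the
matrix $vz$ belongs to $\Mn(\widetilde A)$. We therefore repeat
Example~\ref{ex:F2} with $vz$ in place of $z$. The result is a counterpart of
\cite[Theorem~4.1]{HKEPR25} for traces, in which orthogonality relations take
the place of the Avitzour-type unitaries.

\begin{theorem}\label{thm:complexification}
Let $n\geq2$. Suppose that $v$ and its transpose $v^t$ are unitary, and that
\begin{equation}\label{eq:schur}
\tau(v_{ij}v_{kl}^*)=\tfrac1n\delta_{ik}\delta_{jl}
\qquad\text{for all }i,j,k,l.
\end{equation}
Then the inclusion $\widetilde A\subset A*C(\T)$ is selfless, and so is
$\widetilde A$.
\end{theorem}

\begin{proof}
Let $M=A*C(\T)$ and $N=\Mn(M)$, and regard $x\in M$ as the matrix $x1_n\in N$.
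Set
\[
E=\Mn(A),\qquad u=vz,\qquad C=C^*(v_{ij}v_{kl}^*:1\leq i,j,k,l\leq n)\subset E.
\]
Then $E$ and $u$ generate $N$. We have $C\neq\C$, for otherwise the projection
$ve_{11}v^*$ would have scalar entries, and would equal $\frac1n1_n$ by
\eqref{eq:schur}. Since $v_{ij}v_{kl}^*=(v_{ij}z)(v_{kl}z)^*$, both $u$ and $C$
lie in $\Mn(\widetilde A)$, and so $wCw^*\subset\Mn(\widetilde A)^\omega$ for
$w=(u^k)_k$. By Lemma~\ref{lem:corner}, it remains to check the three hypotheses
of Theorem~\ref{thm:shift}.

(1) Apply the automorphisms of Example~\ref{ex:F2} entrywise.

(2) By Example~\ref{ex:F2}, the algebras
\[
M_+=C^*(z^jAz^{-j}:j\geq0),\qquad M_-=C^*(z^jAz^{-j}:j<0)
\]
are free, and each of $zM_+z^*$ and $M_-$ is free from $A$. Define
\begin{align*}
N_+&=u\,\Mn(M_+)\,u^*=v\,\Mn(zM_+z^*)\,v^*\subset\Mn(M_+),\\
N_-&=u^*\,\Mn(M_-)\,u=z^*v^*\,\Mn(M_-)\,vz\subset\Mn(M_-).
\end{align*}
We have $E_0\subset\Mn(M_+)$ and $E_{-1}=z^*Ez\subset\Mn(M_-)$. Iterating the
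displayed inclusions gives $E_j\subset N_+$ for $j\geq1$ and $E_j\subset N_-$
for $j\leq-2$. It thus suffices to show that $N_+$ and $N_-$ are free.

If the entries of $x\in N$ lie in a subalgebra free from $A$, then by
\eqref{eq:schur},
\[
\tau\big((vxv^*)_{ij}\big)=\sum_{k,l}\tau(x_{kl})\,\tau(v_{ik}v_{jl}^*)
=\delta_{ij}\tau(x),
\]
and likewise $\tau((v^*xv)_{ij})=\delta_{ij}\tau(x)$. Consequently, every
centered element of $N_\pm$ has centered entries, and these entries lie in
$M_\pm$. Each entry of an alternating centered word in $N_+$ and $N_-$ is then a
sum of alternating centered words in $M_+$ and $M_-$, and so has trace zero.

(3) If $c\in C$ is centered, then the matrices $c$ and $v^*cv$ have centered
entries. Indeed, since $v^t$ is unitary,
\[
\tau\big((v^*cv)_{ij}\big)=\tau\Big(c\sum_kv_{kj}v_{ki}^*\Big)
=\delta_{ij}\tau(c)=0.
\]
An alternating centered word of length $s\geq2$ in the algebras $C_j$ has the
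form $u^{m_0}c_1u^{m_1}\cdots c_su^{m_s}$, with $c_i\in C$ centered and
$m_1,\dots,m_{s-1}\neq0$. Substitute $u=vz$ and $u^{-1}=z^{-1}v^*$. The exponent
of $z$ changes sign only in subwords $zc_iz^{-1}$ and $z^{-1}(v^*c_iv)z$. So
each entry of our word is a sum of products
\[
a_0z^{\epsilon_1}a_1\cdots z^{\epsilon_r}a_r,
\qquad r\geq1,\quad \epsilon_i=\pm1,\quad a_i\in A,
\]
in which $a_i$ is centered whenever $0<i<r$ and
$\epsilon_i\neq\epsilon_{i+1}$. Write each of the other $a_i$ with $0<i<r$ as a
scalar plus a centered element, and expand. Only powers of $z$ of the same sign
are merged, so every resulting term has trace zero by \eqref{eq:free}.
\end{proof}

The last computation is the usual one for reduced words in an HNN extension
\cite{Ued05}, with $u$ as the stable unitary. For selflessness of HNN extensions
by Ozawa's method, see \cite{GKEPT26}.

We turn to quantum groups. Let $\fA$ be the universal C*-algebra generated by
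the entries of an $n\times n$ matrix $U$ such that $U$ and $U^t$ are unitary
\cite{Wan95}. Its comultiplication $\Delta\colon\fA\to\fA\otimes_{\min}\fA$ is
given by $\Delta(U_{ij})=\sum_kU_{ik}\otimes U_{kj}$. Its Haar state $h$ is a
trace and satisfies
\[
(\id\otimes h)\Delta(a)=h(a)1=(h\otimes\id)\Delta(a),\qquad a\in\fA;
\]
see \cite{Wor87}. By definition, $A_u(n)=\pi(\fA)$, where $\pi$ is the GNS
representation of $h$. As $h$ is a trace, $\ker\pi=\{a:h(a^*a)=0\}$, and $h$
induces a faithful trace $\tau$ on $A_u(n)$.

Both assertions of the next lemma are known \cite{Wor87,Ban97,Ban08}. We derive
them directly from the invariance of $h$.

\begin{lemma}\label{lem:haar}
Let $A=A_u(n)$ and $v_{ij}=\pi(U_{ij})$. Then \eqref{eq:schur} holds, and
$v_{ij}\mapsto v_{ij}z$ extends to a trace-preserving isomorphism
$A\cong\widetilde A$.
\end{lemma}

\begin{proof}
A scalar unitary matrix $g$ defines a character $\chi_g\colon U_{ij}\mapsto
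g_{ij}$ of $\fA$. The homomorphism $(\chi_g\otimes\id)\Delta$ preserves $h$ and
sends $U$ to $gU$. Hence the matrix $(h(U_{ij}U_{kl}^*))_{i,k}$, obtained by
applying $h$ to the entries of $Ue_{jl}U^*$, commutes with every $g$ and is a
multiple of $1_n$. Its diagonal entries add up to
$\sum_ih(U_{il}^*U_{ij})=\delta_{jl}$. This proves \eqref{eq:schur}.

The matrices $vz$ and $(vz)^t=v^tz$ are unitary, so $U_{ij}\mapsto v_{ij}z$
defines a surjective $*$-homomorphism $\theta\colon\fA\to\widetilde A$. Put
$\phi=\tau\circ\theta$. It suffices to show that $\phi=h$, since then
$\ker\theta=\ker\pi$ by the faithfulness of $\tau$ on $\widetilde A$.

Consider $\beta=(\id\otimes\pi)\Delta$ as a map into
$\fA\otimes_{\min}(A*C(\T))$. By invariance, $(\id\otimes\tau)\beta(a)=h(a)1$.
Thus, if $a$ is a centered $*$-polynomial in the $U_{ij}$, then $\beta(a)$ is a
finite sum of elementary tensors whose second legs are centered elements of $A$.
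It follows, by looking at second legs, that $\beta(\fA)$ and $1\otimes C(\T)$
are free with respect to $h\otimes\tau$. Since also $(h\otimes\tau)\beta=h$, the
elements
\[
\beta(U_{ij})(1\otimes z)=(\id\otimes\theta)\Delta(U_{ij})
\]
have the same joint $*$-moments as the elements $v_{ij}z=\theta(U_{ij})$. In
other words, $(h\otimes\phi)\Delta=\phi$. The left-hand side equals $h$, again
by invariance.
\end{proof}

\begin{theorem}\label{thm:Au}
For every $n\geq2$, the C*-probability space $(A_u(n),\tau)$ is selfless.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:haar} with Theorem~\ref{thm:complexification}.
\end{proof}

The half-liberated quantum group of \cite{BDD11} is defined by also imposing
$ab^*c=cb^*a$ on all entries $a,b,c$ of $U$. Its Haar state is again a trace,
and we write $A_u^*(n)$ for its reduced C*-algebra. We recover
\cite[Corollary~4.3]{HKEPR25}.

\begin{corollary}
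For every $n\geq2$, the C*-probability space $(A_u^*(n),\tau)$ is selfless.
\end{corollary}

\begin{proof}
The additional relations hold for scalar matrices, and they pass from $v$ to
$vz$ because $(az)(bz)^*(cz)=ab^*cz$. So the proof of Lemma~\ref{lem:haar} is
valid for $A_u^*(n)$, and Theorem~\ref{thm:complexification} applies.
\end{proof}

\end{document}
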